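\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\core}{core}

\begin{document}

\title{\bf\Large Extremal signatures and the Cheeger constants of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give a sign to every $d$-subset of an $n$-set, and call a $(d+1)$-subset negative if it contains an odd number of negative $d$-subsets. The least possible ratio of the number of negative $(d+1)$-subsets to the frustration index is the $(d-1)$-st Cheeger constant of the simplex on $n$ vertices. Meshulam and Wallach showed that it lies between $n/(d+1)$ and $\lceil n/(d+1)\rceil$. Kozlov asked for its value and determined it up to a vanishing error for $d=2$.

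We show that for every fixed $d\ge 2$ it equals $n/(d+1)+O(n^{-1/2})$, and that it is exactly $n/(d+1)$ whenever $n-d$ is odd. The proof joins two extremal signatures along their equilibrated cuts. We also determine the ratio when the frustration index is small: Gromov's cofilling profile satisfies $\varphi_d(\alpha)=\frac{d+1}{d}\alpha-\Theta(\alpha^2)$ in every dimension. This answers a question of Matou\v{s}ek and Wagner, who had proved it for $d\le 3$.
\end{abstract}

\section{Introduction}

Throughout, $V$ is a set of $n$ vertices and $[N]=\{1,\dots,N\}$. For a set $g$ and a vertex $v$ we write $g+v$ and $g-v$ for $g\cup\{v\}$ and $g\setminus\{v\}$. A family $X$ of $r$-subsets of $V$ is identified with its indicator function with values in $\mathbb F_2$, so the sum of two families is their symmetric difference. The \emph{coboundary} $\partial X$ is the family of $(r+1)$-subsets given by
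$$\partial X(f)=\sum_{v\in f}X(f-v).$$
The map $\partial$ is linear and $\partial\partial X=\emptyset$. The \emph{link} of a vertex $v$ in $X$ is $\lk_vX=\{g-v: v\in g\in X\}$.

Fix a positive integer $d$. We call the $d$-subsets of $V$ \emph{edges} and the $(d+1)$-subsets \emph{faces}. A \emph{$d$-signature}, or just a \emph{signature}, is a set $E$ of edges. Its members are \emph{negative} and the other edges are \emph{positive}. The \emph{negative faces} are the members of $\partial E$. A \emph{cut} is a set of edges of the form $\partial X$, and \emph{switching} at this cut replaces $E$ by $E+\partial X$. Signatures related in this way are \emph{equivalent}, and they have the same negative faces. The \emph{frustration index} of $E$ is
$$\ell(E)=\min_X|E+\partial X|,$$
and $E$ is a \emph{minimum signature} if $|E|=\ell(E)$. A cut is \emph{equilibrated} under $E$ if exactly half of its edges are negative, that is, if switching at it preserves $|E|$.

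For $d=2$ these are the usual notions for a signed complete graph, and the faces are its triangles. For $d=1$ the only nonempty cut consists of all edges. In topological terms, $E$ is a $(d-1)$-cochain of the simplex on $V$ and $\ell(E)$ is its cosystolic norm.

The next lemma is well known. The case $A=\emptyset$ of its second part is due to Linial, Meshulam and Wallach \cite{LM06,MW09} and to Gromov \cite{G10}.

\begin{lemma}\label{lem:basic}
Let $E$ be a minimum signature.
\begin{enumerate}[label=(\roman*)]
\item\label{it:sub} Every subset of $E$ is a minimum signature.
\item\label{it:cone} If $|A|\le d$ and every negative edge contains $A$, then $|\partial E|\ge \frac{n-|A|}{d+1-|A|}\,|E|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A signature is minimum exactly when no cut has more negative than positive edges, and this property passes to subsets. For \ref{it:cone}, evaluating both sides on the edges that contain $v$ and on those that do not gives
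\begin{equation}\label{eq:cone}
\lk_v(\partial E)=E+\partial(\lk_vE).
\end{equation}
So every vertex lies in at least $|E|$ negative faces. Every negative face contains $A$, and thus has $d+1-|A|$ vertices outside $A$. Now sum over $v\notin A$.
\end{proof}

\subsection{Extremal signatures and Cheeger constants}

\begin{definition}
For $n\ge d+1$, let $h(n,d)$ be the minimum of $|\partial E|/\ell(E)$ over all $d$-signatures $E$ on $n$ vertices with $\ell(E)>0$. Such a signature is \emph{extremal} if $|\partial E|=\frac{n}{d+1}\ell(E)$.
\end{definition}

The number $h(n,d)$ is the Cheeger constant $h_{d-1}(\Delta^{[n]})$ of the simplex, the basic example in the theory of coboundary expansion. Meshulam and Wallach \cite{MW09} (see also \cite{K17}) proved that
\begin{equation}\label{eq:MW}
\frac{n}{d+1}\le h(n,d)\le\Big\lceil\frac{n}{d+1}\Big\rceil .
\end{equation}
For $d=1$ the upper bound is the true value. Kozlov \cite{K17} put forward the problem of determining $h(n,d)$ in general, and he found that the case $d=2$ behaves in the opposite way.

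\begin{theorem}{\rm\cite{K17}}\label{thm:Kozlov}
If $n\ge3$ is not a power of $2$, then $h(n,2)=n/3$. For powers of $2$ one has $h(n,2)=n/3+O(1/n)$.
\end{theorem}

His proof rests on an analysis of the cuts of bipartite graphs given by Ferrers diagrams. For fixed $d\ge3$ and large $n$, we know of no earlier improvement of \eqref{eq:MW}. So the following part of Kozlov's problem was left open.

\begin{problem}\label{prob}
Let $d\ge3$. Is $h(n,d)=n/(d+1)$ for infinitely many $n$ that are not divisible by $d+1$? Does $h(n,d)-n/(d+1)$ tend to $0$ as $n\to\infty$?
\end{problem}

We answer both questions affirmatively.

\begin{theorem}\label{thm:exact}
Let $d\ge1$. If $n$ has a divisor $N\ge d+1$ with $N\equiv d+1\pmod 2$, then $h(n,d)=n/(d+1)$.
\end{theorem}

\begin{theorem}\label{thm:limit}
For every fixed $d\ge2$ we have $h(n,d)=n/(d+1)+O(n^{-1/2})$.
\end{theorem}

For odd $d$, Theorem~\ref{thm:exact} covers all even $n>d$. For even $d$ it covers all $n$ whose largest odd divisor exceeds $d$, which leaves $O(d\log x)$ values of $n$ below $x$. We do not determine the exact value for the remaining $n$. In particular, we do not decide Kozlov's conjecture that $h(n,2)>n/3$ for all powers of $2$.

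We take the notion of an equilibrated cut from the study of critically frustrated signed graphs by Cappello, Naserasr, Steffen and Wang \cite{CNSW23}, which continues \cite{CS22}. A signed graph is critically frustrated exactly when each of its edges is negative in some minimum signature. Those authors analyze such graphs through their equilibrated cuts and through edge-disjoint parts whose frustration indices add up, and they build new examples by joining two given ones. The link to our problem is the following consequence of \eqref{eq:cone}.

\begin{observation}\label{obs:critical}
A nonempty minimum signature $E$ is extremal if and only if all the cuts $\partial(\lk_vE)$ are equilibrated. In that case every edge of a negative face is negative in some minimum signature equivalent to $E$.
\end{observation}

So extremal signatures are critical on the edges of their negative faces. We exhibit extremal signatures with a long chain of equilibrated cuts. To reach the other parity of $n$ we join two of them along these chains. In both cases the frustration index is bounded from below by splitting the edges into disjoint parts.

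\smallskip
The signatures just mentioned have a large frustration index. For a small frustration index the ratio is described by Gromov's \emph{cofilling profile} \cite{G10,MW14},
$$\varphi_d(\alpha)=\liminf_{n\to\infty}\ \min\Big\{|\partial E|\big/\tbinom n{d+1}\ :\ \ell(E)\ge\alpha\tbinom nd\Big\}.$$
Lemma~\ref{lem:basic} gives $\varphi_d(\alpha)\ge\alpha$. Matou\v{s}ek and Wagner proposed the following formula and proved that it is an upper bound \cite[Proposition~7]{MW14}.

\begin{conjecture}{\rm\cite{MW14}}\label{conj:MW}
If $\alpha=d!\,s\big(\frac{1-s}{d}\big)^{d-1}$ with $0<s\le\frac1{d+1}$, then $\varphi_d(\alpha)=\frac{d+1}{d}\alpha(1-s)$.
\end{conjecture}

They showed that $\varphi_d(\alpha)\ge\frac{d+1}d\alpha-O(\alpha^2)$ for $d\le3$, and Kr\'al', Mach and Sereni \cite{KMS12} improved the bound for $d=2$. Matou\v{s}ek and Wagner left open whether $\varphi_d(\alpha)\ge\frac{d+1}d\alpha-o(\alpha)$ as $\alpha\to0$ for $d\ge4$. We prove this with an error term of the right order.

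\begin{theorem}\label{thm:profile}
For all $d\ge2$ and $\alpha>0$ we have $\varphi_d(\alpha)\ge\frac{d+1}{d}\,\alpha\,\big(1-(8d^2)^d\alpha\big)$.
\end{theorem}

Together with their upper bound this gives $\varphi_d(\alpha)=\frac{d+1}d\alpha-\Theta(\alpha^2)$ as $\alpha\to0$. It does not give the conjectured coefficient of $\alpha^2$.

\medskip
Section~\ref{sec:alt} introduces the alternating signatures, describes a chain of their equilibrated cuts and proves Theorem~\ref{thm:exact}. In Section~\ref{sec:join} we join two alternating signatures and prove Theorem~\ref{thm:limit}. Theorem~\ref{thm:profile} is proved in Section~\ref{sec:small}.

\section{A family of extremal signatures}\label{sec:alt}

We start with the tool that gives our lower bounds on the frustration index. Let $a,b$ be two vertices and let $X$ be a family of $r$-sets, where $r\ge1$. We write $X-ab$ for the family of those members of $X$ that avoid $a$ and $b$, on the vertex set $V\setminus\{a,b\}$. The \emph{contraction} $X/ab$ is the family of $(r-1)$-subsets of $V-b$ given by
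$$(X/ab)(g)=\begin{cases}X(g+a)+X(g+b)&\text{if }a\notin g,\\ X(g+b)&\text{if }a\in g.\end{cases}$$

\begin{lemma}\label{lem:split}
For every $d$-signature $E$ with $d\ge2$ we have $\ell(E)\ge\ell(E-ab)+\ell(E/ab)$.
\end{lemma}

\begin{proof}
Let $X$ be a family of $(d-1)$-sets. Clearly $(\partial X)-ab=\partial(X-ab)$. We check that also $(\partial X)/ab=\partial(X/ab)$. If $a\notin g$, then the term $X(g)$ cancels and
$$\partial X(g+a)+\partial X(g+b)=\sum_{u\in g}\big(X(g-u+a)+X(g-u+b)\big)=\partial(X/ab)(g).$$
If $a\in g$, then
$$\partial X(g+b)=\big(X(g)+X(g-a+b)\big)+\sum_{u\in g-a}X(g-u+b)=\partial(X/ab)(g).$$
Both operations are linear, so they preserve equivalence, and we may assume that $E$ is minimum. Each member of $E/ab$ arises from a negative edge that meets $\{a,b\}$, and different members arise from different edges. Hence $|E|\ge|E-ab|+|E/ab|$.
\end{proof}

\begin{definition}
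Let $P_r=P_r(N)$ be the family of all sets $\{t_1<\dots<t_r\}\subseteq[N]$ such that $t_i\equiv i\pmod2$ for every $i$. In particular, $P_0=\{\emptyset\}$. For $r\ge1$, let $Q_r=Q_r(N)$ be the family of those with $t_i\equiv i+1\pmod 2$ for every $i$. We call $P_d(N)$ an \emph{alternating signature}.
\end{definition}

These families are classical. By Gale's evenness condition \cite{G63}, the members of $P_{d+1}\cup Q_{d+1}$ are the complements of the facets of a cyclic polytope. For odd $N$, the graph $P_2(N)$ is one of Kozlov's staircase graphs. From now on all congruences are modulo $2$.

The maps $t_i\mapsto(t_i+i)/2$ and $t_i\mapsto(t_i+i-1)/2$ show that
\begin{equation}\label{eq:count}
|P_r(N)|=\binom{\lfloor (N+r)/2\rfloor}{r},\qquad |Q_r(N)|=\binom{\lfloor (N+r-1)/2\rfloor}{r}.
\end{equation}
We use the polynomials
$$F_r(x)=\binom{(x+r-1)/2}{r}=\frac1{2^rr!}\prod_{i=0}^{r-1}(x+r-1-2i).$$
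Pascal's rule and the symmetry of the roots give, for $r\ge2$ and $x\ge1$,
\begin{equation}\label{eq:F}
F_r(x)=F_r(x-2)+F_{r-1}(x-1),\qquad F_r(x)=\frac{x^r}{2^rr!}+O(x^{r-2}).
\end{equation}

We say that a set $e=\{t_1<\dots<t_r\}$ has \emph{break} $k\in\{0,\dots,r\}$ if $t_i\equiv i$ for $i\le k$ and $t_i\equiv i+1$ for $i>k$. A set has at most one break. The sets with break $r$ form $P_r$ and those with break $0$ form $Q_r$.

\begin{observation}\label{obs:break}
Let $r\ge1$. The set $e-t_i$ belongs to $P_{r-1}$ if and only if $e$ has break $i-1$ or $i$. Consequently $\partial P_{r-1}=P_r\cup Q_r$.
\end{observation}

Indeed, a set with break $0$ or $r$ contains one member of $P_{r-1}$, a set with another break contains two, and a set with no break contains none.

Now let $a=N-1$ and $b=N$. If $g\in P_{r-1}(N-1)$ avoids $a$, then exactly one of $g+a$ and $g+b$ lies in $P_r(N)$. If it contains $a$, then $g+b\in P_r(N)$. If $g\notin P_{r-1}(N-1)$, then none of these sets lies in $P_r(N)$. Thus, for $r\ge1$,
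\begin{equation}\label{eq:contract}
P_r(N)-ab=P_r(N-2),\qquad P_r(N)/ab=P_{r-1}(N-1).
\end{equation}

\begin{proposition}\label{prop:extremal}
If $N\ge d+1$ and $N\equiv d+1$, then $\ell(P_d(N))=|P_d(N)|=F_d(N)$ and $|\partial P_d(N)|=\frac N{d+1}F_d(N)$. In particular, $P_d(N)$ is extremal.
\end{proposition}

\begin{proof}
Write $N=2M+d+1$. By \eqref{eq:count} we have $|P_d|=\binom{M+d}d=F_d(N)$. By Observation~\ref{obs:break},
$$|\partial P_d|=\binom{M+d+1}{d+1}+\binom{M+d}{d+1}=\frac{(M+d+1)+M}{d+1}\binom{M+d}{d}=\frac N{d+1}F_d(N).$$

It remains to show that $\ell(P_d(N))\ge F_d(N)$. We use induction on $d+N$ and also allow $N=d-1$, where $F_d(N)=0$. For $d=1$, both $P_1$ and its complement have $N/2=F_1(N)$ members. In all other cases Lemma~\ref{lem:split}, \eqref{eq:contract} and \eqref{eq:F} give
$$\ell(P_d(N))\ge F_d(N-2)+F_{d-1}(N-1)=F_d(N).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
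Let $n=cN$ and $V=[N]\times[c]$. Declare an edge negative if it projects bijectively onto a member of $P_d(N)$, and call this signature $E$. A face on which the projection is not injective contains zero or two negative edges. Hence $|\partial E|=c^{d+1}\frac N{d+1}F_d(N)$.

Let $E'$ be equivalent to $E$. Choose one vertex from each set $\{t\}\times[c]$, uniformly and independently. On the chosen vertices $E'$ induces a signature equivalent to $P_d(N)$, so they span at least $F_d(N)$ members of $E'$. Each edge is spanned with probability at most $c^{-d}$. So $\ell(E)\ge c^dF_d(N)$ and $h(n,d)\le n/(d+1)$. The reverse inequality is in \eqref{eq:MW}.
\end{proof}

Next we describe equilibrated cuts of $P_d(N)$ for $d\ge2$. Let $\Sigma g$ denote the sum of the elements of $g$. List the members of $P_{d-1}$ in any order of nondecreasing sum, followed by the members of $Q_{d-1}$ in any order of nondecreasing sum. An initial segment of such a list is called an \emph{initial family}. The next lemma is a combinatorial relative of the fact that all triangulations of a cyclic polytope of even dimension have the same size, see \cite{OT12}.

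\begin{lemma}\label{lem:sweep}
Let $d\ge2$, $N\ge d+1$ and $N\equiv d+1$. For every initial family $X$, the cut $\partial X$ is equilibrated under $P_d(N)$.
\end{lemma}

\begin{proof}
Let $g$ be the member of the list that follows $X$, and let $E=P_d+\partial X$. By induction along the list, it is enough to show that $\partial\{g\}$ is equilibrated under $E$.

First assume that $g\in P_{d-1}$. Let $v\notin g$, write $e=g+v=\{t_1<\dots<t_d\}$, and let $v=t_i$. We claim that $e\in E$ if and only if $v\equiv i$. Note that $g\notin X$, and apply Observation~\ref{obs:break}.
\begin{itemize}
\item If $v\equiv i$ and $i=d$, then $e\in P_d$ and $g$ is the only member of $P_{d-1}$ in $e$. So $e\in E$.
\item If $v\equiv i$ and $i<d$, then $e$ has break $i$ and $e\notin P_d$. The other member of $P_{d-1}$ in $e$ is $e-t_{i+1}$. Its sum is smaller than $\Sigma g$, so it lies in $X$. Hence $e\in E$.
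\item If $v\not\equiv i$, then $e$ has break $i-1$ and $e\notin P_d$. The only other possible member of $P_{d-1}$ in $e$ is $e-t_{i-1}$, for $i>1$. Its sum is larger than $\Sigma g$, so it is not in $X$. Hence $e\notin E$.
\end{itemize}
As $v$ runs through $[N]\setminus g$, the number $v-i+1$ runs through $1,\dots,N-d+1$. Since $N-d+1$ is even, exactly half of the edges $g+v$ lie in $E$.

Now assume that $g\in Q_{d-1}$. Then $P_{d-1}\subseteq X$, and so $E=Q_d+\partial(X\cap Q_{d-1})$ by Observation~\ref{obs:break}. The same argument, with odd and even vertices exchanged, shows that $g+v\in E$ if and only if $v\not\equiv i$. This again holds for exactly half of the vertices $v$.
\end{proof}

\section{Construction of nearly extremal signatures}\label{sec:join}

In this section we prove Theorem~\ref{thm:limit}. Fix $d\ge2$. Implied constants depend only on $d$. By Theorem~\ref{thm:exact} we may assume that $n$ is large and $n\equiv d$. Let $m$ be an odd integer with $\sqrt n\le m\le\sqrt n+2$, and let
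$$K=\Big\lceil\frac{(d-1)n}{m-1}\Big\rceil=O(\sqrt n).$$
By Proposition~\ref{prop:extremal}, both $P_d(n-m)$ and $P_2(m)$ are extremal. We first join them and count the negative faces. Then we bound the frustration index of the result.

\subsection{Joining two alternating signatures}

The induction below needs a family of signatures that is closed under contraction. Let $Y=\{y_1,\dots,y_m\}$ be a set of new vertices.

\begin{definition}\label{def:join}
Let $2\le r\le d$, let $N\ge r-1$ with $N\equiv r+1$, and let $T\ge0$ be an integer. For $j\in[m]$ put $s_j=(j-1)K-T$ and
$$L_j=\begin{cases}\{g\in P_{r-1}(N):\Sigma g\le s_j\}&\text{if $j$ is odd},\\
P_{r-1}(N)\cup\{g\in Q_{r-1}(N):\Sigma g\le s_j-r+2\}&\text{if $j$ is even}.\end{cases}$$
The $r$-signature $E_r(N,T)$ on $[N]\cup Y$ consists of the members of $P_r(N)$, the sets $g+y_j$ with $g\in L_j$, and the sets $g+y_i+y_j$ with $g\in P_{r-2}(N)$ and $\{i,j\}\in P_2(m)$.
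\end{definition}

Each $L_j$ is an initial family, so each new vertex is attached along an equilibrated cut.

\begin{proposition}\label{prop:faces}
The signature $E=E_d(n-m,0)$ satisfies
$$|\partial E|\le\frac{n^{d+1}}{2^d(d+1)!}+O(n^{d-1/2}).$$
\end{proposition}

\begin{proof}
Let $N=n-m$. We sort the negative faces by their intersection with $Y$.

By Proposition~\ref{prop:extremal}, exactly $\frac N{d+1}F_d(N)$ of them avoid $Y$.

For $e\subseteq[N]$, the face $e+y_j$ is negative exactly when $e\in P_d+\partial L_j$. By Lemma~\ref{lem:sweep} there are $mF_d(N)$ such faces.

Next let $g$ be a $(d-1)$-subset of $[N]$, and let $X_g=\{j\in[m]:g\notin L_j\}$. Then
$$\partial E(g+y_i+y_j)=L_i(g)+L_j(g)+P_2(m)(\{i,j\})\cdot\partial P_{d-2}(g).$$
By Observation~\ref{obs:break}, this is zero unless $g\in P_{d-1}\cup Q_{d-1}$. For such $g$, the pairs $\{i,j\}$ that give a negative face form the graph $P_2(m)+\partial X_g$. Since $s_j$ increases with $j$, the set $X_g$ is an initial segment of the list $1,3,\dots,m,2,4,\dots,m-1$. By Lemma~\ref{lem:sweep}, applied to $P_2(m)$, the graph has $F_2(m)=(m^2-1)/8$ edges. By \eqref{eq:count}, the number of negative faces with exactly two vertices in $Y$ is therefore
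$$\frac{m^2-1}{8}\big(|P_{d-1}|+|Q_{d-1}|\big)=\frac{m^2N^{d-1}}{2^{d+1}(d-1)!}+O(n^{d-1}).$$

Finally, at most $m^3n^{d-2}=O(n^{d-1/2})$ faces have three or more vertices in $Y$. Using \eqref{eq:F} we obtain
$$|\partial E|=\frac{N^{d+1}+(d+1)mN^d+\binom{d+1}2m^2N^{d-1}}{2^d(d+1)!}+O(n^{d-1/2}),$$
and the numerator is at most $(N+m)^{d+1}=n^{d+1}$.
\end{proof}

\subsection{The frustration index of the joined signature}

We first treat graphs and then reduce the general case to them.

\begin{lemma}\label{lem:graph}
If $N$ is odd, $3\le N\le n$ and $0\le T\le(d-2)n$, then
$$\ell(E_2(N,T))\ge F_2(N+m)-2K-m.$$
\end{lemma}

\begin{proof}
Encode a switching by a function $x:[N]\cup Y\to\{1,-1\}$, which multiplies the sign of an edge $uv$ by $x(u)x(v)$. The signature induces $P_2(N)$ on $[N]$ and a copy of $P_2(m)$ on $Y$. By Proposition~\ref{prop:extremal}, after the switching these two parts have at least $(N^2-1)/8$ and $(m^2-1)/8$ negative edges. We now count the negative edges between them.

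Let $v_1,\dots,v_N$ be the list $1,3,\dots,N,2,4,\dots,N-1$. Then $L_j$ consists of the first $p_j=|L_j|$ vertices of this list. For $p\in\{0,\dots,N\}$ put
$$f(p)=\sum_{i>p}x(v_i)-\sum_{i\le p}x(v_i),$$
and extend $f$ to the interval $[0,N]$ by linear interpolation. Since $f(N)=-f(0)$, the function $f$ has a zero $c$, and $|f|$ is a $2$-Lipschitz function on the circle $\mathbb R/N\mathbb Z$. Hence $|f(p)|\le2\dist(p,c)$, where $\dist$ is the distance on this circle. After the switching, the number of negative edges between $y_j$ and $[N]$ is
\begin{equation}\label{eq:cross}
\frac{N-x(y_j)f(p_j)}2\ge\frac N2-\dist(p_j,c).
\end{equation}

For real $u$ define
$$\tau(u)=\min\Big\{\frac N2,\ \max\Big\{0,\ \frac{(u-1)K-T}2\Big\}\Big\},\qquad \psi(u)=\dist(\tau(u),c)-\frac N4.$$
For odd $j$ we have $|p_j-\tau(j)|\le1$, and for even $j$ we have $|p_j-N/2-\tau(j)|\le1$. Also $\dist(p+N/2,c)=N/2-\dist(p,c)$ for every $p$. Therefore
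\begin{equation}\label{eq:dist}
\sum_{j=1}^m\dist(p_j,c)\le\frac{mN}4+m+\sum_{j=1}^m(-1)^{j-1}\psi(j).
\end{equation}
As $m$ is odd,
$$\sum_{j=1}^m(-1)^{j-1}\psi(j)=\frac{\psi(1)+\psi(m)}2+\frac12\sum_{j\text{ even}}\big(\psi(j-1)-2\psi(j)+\psi(j+1)\big).$$
The bounds on $T$ and the choice of $K$ give $\tau(1)=0$ and $\tau(m)=N/2$. So $\psi(1)+\psi(m)=0$.

The function $\psi$ is piecewise linear with slopes of absolute value at most $K/2$. It has at most three corners: two come from $\tau$, and $\dist(\cdot,c)$ has at most one corner in the open interval $(0,N/2)$. The open intervals $(j-1,j+1)$ with $j$ even are disjoint. Hence at most three of the second differences above are nonzero, and each is at most $K$. So the last sum in \eqref{eq:dist} is at most $3K/2$.

By \eqref{eq:cross} and \eqref{eq:dist}, the total number of negative edges is at least
$$\frac{N^2-1}8+\frac{m^2-1}8+\frac{mN}4-m-\frac{3K}2\ge\frac{(N+m)^2-1}8-2K-m.\qedhere$$
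\end{proof}

\begin{proposition}\label{prop:index}
Let $2\le r\le d$, let $r+1\le N\le n$ with $N\equiv r+1$, and let $0\le T\le(d-r)n$. Then
$$\ell(E_r(N,T))\ge F_r(N+m)-O(n^{r-3/2}).$$
\end{proposition}

\begin{proof}
We use induction on $r$. The case $r=2$ is Lemma~\ref{lem:graph}. Let $r\ge3$, $a=N-1$ and $b=N$, so that $a\equiv r$ and $b\equiv r-1$. We claim that
\begin{equation}\label{eq:closed}
E_r(N,T)-ab=E_r(N-2,T),\qquad E_r(N,T)/ab=E_{r-1}(N-1,T+N).
\end{equation}
The first identity is immediate. For the second, note that contraction does not change the intersection of a set with $Y$. For sets with zero or two vertices in $Y$ the identity follows from \eqref{eq:contract}. It remains to compute $L_j/ab$.

A set $g\subseteq[N-1]$ can belong to $L_j/ab$ only if it lies in $P_{r-2}\cup Q_{r-2}$. The largest element of a member of $P_{r-1}$ has the parity of $b$. So a set $g\in P_{r-2}$ belongs to $L_j/ab$ exactly when $g+b\in L_j$. This always holds for even $j$, and for odd $j$ it means that $\Sigma g\le s_j-N$.

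The largest element of a member of $Q_{r-1}$ has the parity of $a$, and no member of $Q_{r-2}(N-1)$ contains $a$. So a set $g\in Q_{r-2}$ belongs to $L_j/ab$ exactly when $g+a\in L_j$. This never holds for odd $j$, and for even $j$ it means that $\Sigma g\le(s_j-N)-(r-1)+2$. This proves \eqref{eq:closed}.

Now apply Lemma~\ref{lem:split} and \eqref{eq:closed} repeatedly. With $N'$ running through $r+1,r+3,\dots,N$, we get
$$\ell(E_r(N,T))\ge\sum_{N'}\ell\big(E_{r-1}(N'-1,T+N')\big).$$
There are at most $n$ terms. The induction hypothesis applies to each of them, because $T+N'\le(d-r+1)n$. By \eqref{eq:F} the main terms telescope, and so
$$\ell(E_r(N,T))\ge F_r(N+m)-F_r(r-1+m)-O(n^{r-3/2}).$$
Finally $F_r(r-1+m)=O(n^{r/2})$, and $r/2\le r-3/2$ since $r\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $E=E_d(n-m,0)$, which is a signature on $n$ vertices. Proposition~\ref{prop:index} and \eqref{eq:F} give $\ell(E)\ge\frac{n^d}{2^dd!}-O(n^{d-3/2})$. By Proposition~\ref{prop:faces},
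$$h(n,d)\le\frac{|\partial E|}{\ell(E)}\le\frac n{d+1}\big(1+O(n^{-3/2})\big).$$
The lower bound is in \eqref{eq:MW}.
\end{proof}

\section{Conjecture~\ref{conj:MW} to first order}\label{sec:small}

We now decompose a sparse minimum signature into parts whose edges share a nonempty set of vertices. By Lemma~\ref{lem:basic}, each part is again minimum and has more negative faces than \eqref{eq:MW} alone guarantees. The task is to choose the parts so that few faces contain edges of two of them.

Separating the vertices of high degree from the others goes back to \cite{MW14}. Subsets of unusually high degree are central in the work on small cochains in general complexes \cite{EK16,KKL16}, and our weights are in the spirit of spread approximations \cite{KZ24}. Making consistent random choices with exponential clocks is a standard device, see for example \cite{BNS13}.

\begin{theorem}\label{thm:small}
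Let $d\ge2$ and $n\ge2d+2$. Let $E$ be a $d$-signature on $n$ vertices, and put $\beta=d!\,\ell(E)/n^d$. Then
$$|\partial E|\ge\frac{\ell(E)}d\Big(n-1-\tfrac14(8d^2)^d\beta n\Big).$$
\end{theorem}

\begin{proof}
We may assume that $E$ is minimum. Let $R=8d^2$. For $A\subseteq V$ with $|A|\le d$ define
$$w(A)=R^{-|A|}\,\frac{(d-|A|)!}{n^{d-|A|}}\,\big|\{e\in E:A\subseteq e\}\big|.$$
Thus $w(\emptyset)=\beta$, and $w(e)=R^{-d}$ for $e\in E$. Double counting gives
\begin{equation}\label{eq:mean}
\sum_{v\notin A}w(A+v)=\frac nR\,w(A)\qquad\text{for }|A|<d.
\end{equation}
Let $S$ be the set of vertices $v$ with $w(\{v\})\ge R^{-d}/d$. By \eqref{eq:mean} with $A=\emptyset$,
\begin{equation}\label{eq:S}
|S|\le dR^{d-1}\beta n.
\end{equation}

Fix a linear order on $S$. To every $A\subseteq V\setminus S$ with $2\le|A|\le d$ and $w(A)>0$, assign an independent exponential random variable $\xi_A$ of rate $w(A)$. Let $f$ be a set that contains a negative edge. If $f$ meets $S$, let $\core(f)$ consist of the first vertex of $f\cap S$. Otherwise let $\core(f)$ be the subset $A$ of $f$ with the smallest $\xi_A$. The sets $E_A=\{e\in E:\core(e)=A\}$ partition $E$. For $e\in E$, let $B(e)$ be the number of vertices $v\notin e$ with $\core(e+v)\ne\core(e)$.

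We claim that
\begin{equation}\label{eq:parts}
\sum_A|\partial E_A|\le|\partial E|+2\sum_{e\in E}B(e).
\end{equation}
Consider a face $f$ that contains a negative edge, and let $k$ be the number of its negative edges whose core differs from $\core(f)$. Then $f$ contributes $k$ to $\sum_eB(e)$. If $k=0$, all negative edges of $f$ lie in one part, and $f$ contributes equally to the two sides. If $k\ge1$, then $f$ lies in at most $k+1\le2k$ of the families $\partial E_A$. This proves \eqref{eq:parts}.

Applying both parts of Lemma~\ref{lem:basic} to each $E_A$, we deduce that
\begin{equation}\label{eq:sum}
|\partial E|\ge\sum_{e\in E}\Big(\frac{n-|\core(e)|}{d+1-|\core(e)|}-2B(e)\Big).
\end{equation}
We show that every term has expectation at least $\frac{n-1}d-2|S|$.

\medskip\noindent
{\bf Case} (1): $e$ meets $S$. Then $|\core(e)|=1$, and only a vertex of $S$ can change the core. So $B(e)\le|S|$, as required.

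\medskip\noindent
{\bf Case} (2): $e$ avoids $S$. Let $Z$ be the sum of $w(A)$ over all $A\subseteq e$ with $|A|\ge2$. By the definition of $S$ we have $\sum_{u\in e}w(\{u\})\le R^{-d}=w(e)\le Z$.

Among independent exponential variables, each is the smallest with probability proportional to its rate. So for $v\notin e\cup S$,
$$\Pr\big[\core(e+v)\ne\core(e)\big]\le\frac1Z\sum_{\emptyset\ne A\subsetneq e}w(A+v).$$
Summing over $v$ and using \eqref{eq:mean}, we get
$$\mathbb E\,B(e)\le|S|+\frac n{RZ}\sum_{\emptyset\ne A\subsetneq e}w(A)\le|S|+\frac{2n}R.$$
On the other hand $|\core(e)|\ge2$, and $\frac{n-k}{d+1-k}$ increases with $k$. As $n\ge2d+2$,
$$\frac{n-|\core(e)|}{d+1-|\core(e)|}\ge\frac{n-2}{d-1}=\frac{n-1}d+\frac{n-d-1}{d(d-1)}\ge\frac{n-1}d+\frac{4n}R.$$
The last two estimates give the required bound.

\medskip
Taking expectations in \eqref{eq:sum} yields $|\partial E|\ge\frac{|E|}d(n-1-2d|S|)$. By \eqref{eq:S} we have $2d|S|\le\frac14R^d\beta n$.
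\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Put $C=(8d^2)^d$. We may assume that $C\alpha<1$. Let $E$ be a signature with $\ell(E)=\alpha'\binom nd$, where $\alpha'\ge\alpha$. If $\alpha'\ge2\alpha$, then \eqref{eq:MW} gives $|\partial E|/\binom n{d+1}\ge2\alpha$, which is enough. Otherwise $\beta\le\alpha'<2\alpha$, and for large $n$ Theorem~\ref{thm:small} gives
$$\frac{|\partial E|}{\binom n{d+1}}\ge\frac{d+1}d\,\alpha\cdot\frac{n-1-C\alpha n}{n-d}.$$
The theorem follows by letting $n$ tend to infinity.
\end{proof}

\end{document}
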